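\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\input xy
\xyoption{all}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Bubbles and strictification]{Bubbles and the strictification of tricategories and free $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{tricategories, Gray-categories, $(\infty,2)$-categories, computads, coherence}

\begin{abstract}
We prove that a tricategory is triequivalent to a strict 3-category if and only if, at each object, the Eckmann-Hilton braiding is a symmetry with trivial self-braidings. By the same method we show that the free $(\infty,2)$-category on a computad agrees with the free strict 2-category exactly when the latter has no nontrivial bubbles. Guetta's conjecture on the homology of free 2-categories follows.
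\end{abstract}

\maketitle

\section{Introduction}

In \cite{gps}, Gordon, Power, and Street proved that every tricategory is triequivalent to a Gray-category, in which only the interchange law for 2-cells remains weak. They also observed that this law cannot always be made strict. Call a 2-cell from an identity 1-cell to itself a \emph{bubble}. By the Eckmann-Hilton argument, the bubbles at an object $x$ form a braided monoidal category $\B_x$, and in a strict 3-category the braiding is the identity. However, interchange cells are attached to all pairs of horizontally composable 2-cells, and not only to bubbles. It is therefore natural to ask whether the braiding is the only obstruction to strictness. As far as we know, this question has remained open.

Bubbles also obstruct the comparison of strict and weak free constructions. The free strict 2-category on one bubble has classifying space $K(\mathbb Z,2)$, whereas its presentation describes a 2-sphere. Guetta conjectured that this is the only such phenomenon in dimension two \cite{guetta}. Precisely, his conjecture is that the homology of the nerve of a free 2-category agrees with its polygraphic homology if and only if all its bubbles are identities.

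In this paper, we settle both problems. Call a braided monoidal category \emph{even} if its braiding satisfies
\[ \beta_{\gamma,\alpha}\,\beta_{\alpha,\gamma}=\id \qquad \text{and} \qquad \beta_{\alpha,\alpha}=\id \]
for all objects $\alpha$ and $\gamma$. We prove that a tricategory is triequivalent to a strict 3-category if and only if every $\B_x$ is even (Theorem \ref{strict}). No cells are assumed to be invertible. We then prove that the free $(\infty,2)$-category on a computad is the free strict 2-category if and only if the latter has only identity bubbles (Theorem \ref{pasting}). Guetta's conjecture is a consequence (Theorem \ref{homology}). All of these results concern the interchange of 2-cells, and we make no claim about weak 4-categories.

Our method has a parallel in the comparison of models by Bergner and Rezk \cite{br2}. They show that a $\Theta_2$-space is determined by its values on the diagonal cells $d([m],c)=[m](c,\dots,c)$, whose mapping objects are products. They control these cells inductively, by attaching products along unions of faces \cite[3.8]{br2}. For $c=[1]$ the diagonal cell consists of $m$ 2-cells side by side, and its mapping object is a cube. We build the mapping objects of a free $(\infty,2)$-category from such cubes, so that its spaces of 2-cells become complexes of products of permutohedra. When there are no bubbles, these polytopes can be attached one at a time along contractible unions of faces. The theorem on tricategories comes from studying the loops in the same complexes when bubbles are present.

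Several special cases and ingredients are known. For 3-groupoids, evenness says that composition with the Hopf map $\pi_2 \rightarrow \pi_3$ is zero; for the obstruction in that setting see \cite{berger}, \cite{simpson}. With one object and one 1-cell, the question is one about strictly commutative monoidal categories, treated in \cite{kim}. The idea of orienting the interchange law is due to Delpeuch and Vicary \cite{dv}. They prove that the resulting rewriting terminates on connected diagrams, and they classify disconnected ones; Lemmas \ref{linking} and \ref{separate} are short proofs of what we need from that circle of ideas. Forest and Mimram use such rewriting to prove coherence theorems in Gray-categories when it terminates \cite{fm}. Our main point is to treat the case when it does not. Pasting theorems for $(\infty,2)$-categories are proved in \cite{campion}, \cite{columbus}, and \cite{horr} for shapes without loops, in which no generator has empty source or target. Our cubes form the Squier complex of \cite{gs}, and chains of cubes are used in directed topology in \cite{ziem}.

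The paper is arranged as follows. Section 2 fixes notation for computads, Gray-categories, and $(\infty,2)$-categories. Section 3 contains the combinatorics of exchanges. In Section 4 we prove a coherence theorem for interchange cells, and in Section 5 we apply it to tricategories. Section 6 treats free $(\infty,2)$-categories, and Section 7 their homology.

\section{Notation and background}

\subsection{Computads and layouts}

A \emph{computad} $P$ consists of a directed graph together with a set of \emph{generators}. By a \emph{word} we mean a composable sequence of arrows of the graph, possibly empty. Each generator $\alpha$ has a source word $s(\alpha)$ and a parallel target word $t(\alpha)$. We write $P^*$ for the free strict 2-category on $P$. We compose 1-cells from left to right and 2-cells from top to bottom.

A \emph{layer} is an expression $l\,\alpha\,r$, where the \emph{whiskers} $l$ and $r$ are words. It goes from $l\,s(\alpha)\,r$ to $l\,t(\alpha)\,r$. A \emph{layout} is a sequence of words $w_0,\dots,w_k$, its \emph{levels}, together with a layer from $w_{i-1}$ to $w_i$ for each $1 \leq i \leq k$. The level $w_i$ is \emph{internal} if $0<i<k$. A layout is \emph{closed} if $w_0$ and $w_k$ are empty. The \emph{stack} $T_1\cdots T_n$ of closed layouts at one object is their vertical concatenation.

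We draw a layout as a string diagram. Its \emph{nodes} are the occurrences of generators, one at each height. Following an occurrence of an arrow through the whiskers gives a \emph{string}, whose upper and lower ends are either nodes or points on the boundary. A \emph{component} is a connected component of the resulting plane graph.

\begin{definition}
An \emph{exchange at position} $i$ replaces the $i$th and $(i+1)$st layers of a layout according to the rule
\begin{equation} \label{exchange}
\begin{matrix} l\ \alpha\ m\ s(\gamma)\ r \\ l\ t(\alpha)\ m\ \gamma\ r \end{matrix}
\qquad \longrightarrow \qquad
\begin{matrix} l\ s(\alpha)\ m\ \gamma\ r \\ l\ \alpha\ m\ t(\gamma)\ r. \end{matrix}
\end{equation}
A \emph{path} is a sequence of exchanges, each traversed forward or backward. It is \emph{positive} if all are traversed forward. Two layouts are \emph{equivalent} if they are joined by a path.
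\end{definition}

The 2-cells of $P^*$ are the equivalence classes of layouts. Each class is finite. We call $P^*$ \emph{bubble-free} if all its bubbles are identities, that is, if no closed layout has a node.

At each position of a layout there is at most one forward exchange. Nodes and strings can be followed along a path, although a loop may permute them. Suppose that the node $a$ is directly above the node $b$, that no string joins them, and that they cannot be exchanged in either direction. Then one of the following holds:
\begin{itemize}
\item $b$ has empty source and lies strictly between two outputs of $a$, or
\item $a$ has empty target and lies strictly between two inputs of $b$.
\end{itemize}

Let $S_1,\dots,S_n$ be horizontally composable layouts. A \emph{shuffle} of them is a total order on all their nodes which extends the order on each $S_i$. It determines a layout, in which each layer is whiskered by the current levels of the other factors. Transposing two consecutive nodes from different factors is a \emph{shuffle exchange}; it is forward when the upper node belongs to the factor on the left. In the \emph{standard} shuffle the nodes of $S_1$ come first, then those of $S_2$, and so on.

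An $m$-\emph{cube} is an expression $l_0\,\alpha_1\,l_1 \cdots \alpha_m\,l_m$, regarded as a horizontal composite of $m$ layouts with one node each. By \eqref{exchange}, forward exchanges are available at all the positions $i,\dots,j-1$ of a layout if and only if its layers $i,\dots,j$ form the standard shuffle of a cube. This cube is then unique.

\subsection{Gray-categories}

We refer to \cite{gps} and \cite{gurski} for tricategories. In a Gray-category $\G$, horizontally composable 2-cells $\alpha \colon f \Rightarrow f'$ and $\gamma \colon g \Rightarrow g'$ have an invertible \emph{interchanger}
\[ \chi_{\alpha,\gamma} \colon (\alpha g)\cdot(f'\gamma) \rightarrow (f\gamma)\cdot(\alpha g'). \]
Strict 3-categories are the Gray-categories in which all interchangers are identities. Iterated composition
\[ H \colon \G(x_0,x_1) \times \cdots \times \G(x_{n-1},x_n) \rightarrow \G(x_0,x_n) \]
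is a cubical functor. In particular, it is a pseudofunctor which is strict in each variable, and its constraints are given by the interchangers.

The category $\B_x$ has as objects the bubbles at $x$ and as morphisms the 3-cells between them. It is monoidal under vertical composition, and braided by $\beta_{\alpha,\gamma}=\chi_{\alpha,\gamma}$. The Eckmann-Hilton argument defines $\B_x$ in any tricategory, and a triequivalence $F$ induces braided equivalences $\B_x \simeq \B_{Fx}$; see \cite[\S 8]{gps} and \cite{cg}. Evenness is invariant under braided equivalence. We call a tricategory \emph{even} if all its categories $\B_x$ are even.

An \emph{interpretation} $\rho$ of $P$ in $\G$ sends vertices, arrows, and generators to objects, 1-cells, and 2-cells with the corresponding boundaries. A layout $D$ then has a \emph{value} $\rho(D)$, which is a 2-cell. The value of an exchange is the corresponding whiskered interchanger. Thus a path $p$ from $D$ to $E$ has as value an invertible 3-cell $\rho(p) \colon \rho(D) \rightarrow \rho(E)$.

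\subsection{Models for $(\infty,2)$-categories} \label{models}

By \cite{br1} and \cite{br2}, the model category of $\Theta_2$-spaces is connected by Quillen equivalences to that of categories enriched in complete Segal spaces. One of these equivalences is restriction along the diagonal $d \colon \Delta \times \Theta_1 \rightarrow \Theta_2$. It takes the cell $V[1](K)$ to the nerve of the enriched category with two objects and one nontrivial mapping object $K$. We denote this enriched category by $V[1](K)$ also, and we compute in the enriched model.

In that model, adjoining an object is a cofibration, as is $V[1](K) \rightarrow V[1](L)$ for each monomorphism $K \rightarrow L$. A functor which is bijective on objects is a weak equivalence precisely when it is so on all mapping objects.

We regard simplicial sets as discrete simplicial spaces, and a 2-category as an enriched category by taking the nerves of its mapping categories. A map of simplicial sets is then a weak equivalence if and only if the rigidification functor $\mathfrak C$ takes it to a Dwyer-Kan equivalence of simplicial categories \cite{jt}, \cite[\S 2.2.5]{htt}.

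\section{Loops of exchanges}

In this section we show that positive loops can only come from closed layouts, and that closed layouts can be pulled apart. No Gray-category is involved yet.

\begin{lemma} \label{linking}
A positive loop never exchanges
\begin{enumerate}
\item two nodes of the same component,
\item a node whose component meets the boundary, or
\item two nodes on opposite sides of a string running from the top boundary to the bottom boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to a power, we may assume that the loop returns each node, and hence each string, to its original place. For distinct nodes $z$ and $a$, let $N(z,a)$ be the number of t' exchanges of $z$ with $a$ in the loop. If $a$ is a point of the boundary, set $N(z,a)=0$.

Let $e$ be a string with upper end $a$ and lower end $b$, and let $z$ be any other node. Set $\epsilon=1$ if $e$ occurs in the left whisker of the layer of $z$, set $\epsilon=-1$ if it occurs in the right whisker, and set $\epsilon=0$ otherwise. Compare the two sides of \eqref{exchange}. An exchange of $z$ with $a$ lowers $\epsilon$ by one, an exchange of $z$ with $b$ raises it by one, and no other exchange changes it. Therefore $N(z,a)=N(z,b)$. Furthermore, two nodes joined by a string are never exchanged.

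For a fixed node $z$, it follows that the property ``$a=z$ or $N(z,a)=0$'' propagates along strings, which proves (1). Likewise, the property of never being exchanged propagates along strings from the boundary, which proves (2).

In (3), each node remains on its own side of the string. The two nodes can be exchanged only when the left one is above the right one, and so at most once. Since they return to their places, they are exchanged an even number of times.
\end{proof}

\begin{lemma} \label{closed}
Let $D$ have at least two nodes, and suppose that some positive loop at $D$ uses every position. Then $D=l\,D'\,r$ for a closed layout $D'$ and words $l$ and $r$. Consequently, if $P^*$ is bubble-free, then there are no nonempty positive loops.
\end{lemma}

\begin{proof}
Again we may assume that every node returns to its place. A node which is never exchanged stays at one height, so the positions next to it are unused. Hence every node is exchanged, and by Lemma \ref{linking}(2) every string meeting the boundary runs from top to bottom.

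These strings cut $D$ into vertical strips. By Lemma \ref{linking}(3), the strip containing the $i$th node is constant along the loop. It also contains the $(i+1)$st node, because position $i$ is used. Thus all nodes lie in one strip.

For the last statement, restrict a nonempty positive loop to the layers spanned by a maximal interval of the positions that it uses.
\end{proof}

A component of a closed layout is \emph{outer} if it is not contained in a bounded region of the complement of another component. Exchanges are realized by isotopies of the plane, so they preserve this property. The first and last nodes of a closed layout lie in outer components.

\begin{lemma} \label{separate}
A closed layout with at least two outer components is equivalent to a stack of two nonempty closed layouts.
\end{lemma}

\begin{proof}
We use induction on the number of nodes, for all computads at once. If there are no strings, there is nothing to prove. Otherwise, among all equivalent layouts and all their strings, choose a string for which the number of nodes at intermediate heights is least. Let $a$ be its upper end and $b$ its lower end. We find two consecutive nodes which can be fused without changing the number of outer components.

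If there are no intermediate nodes, we fuse $a$ and $b$. The outputs of $a$ and the inputs of $b$ are overlapping intervals of one level, so the two layers can be written as a single layer of a new generator. In the picture, we contract the strings from $a$ to $b$ together with the empty regions between them.

Now suppose that there are intermediate nodes. By minimality, the first of them is not joined to $a$ and cannot be exchanged with $a$. It therefore lies strictly between two consecutive outputs $e_1$ and $e_2$ of $a$. Again by minimality, neither $e_1$ nor $e_2$ ends above $b$. Let $z$ be the lowest intermediate node in the channel between them. Each intermediate node below $z$ is separated from it by $e_1$ or $e_2$, so after some exchanges we may assume that $z$ is directly above $b$.

By minimality, $z$ is not joined to $b$ and cannot be exchanged with $b$. Hence $z$ has empty target and lies strictly between two inputs of $b$. Every string inside the channel starts at an intermediate node, so by minimality none of them ends at $z$ or at $b$. Thus $z$ has empty source as well, and the two inputs of $b$ next to it are $e_1$ and $e_2$. These two strings enclose $z$, which is therefore a component that is not outer. We fuse $z$ with $b$; in the picture, we erase $z$.

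In both cases the inductive hypothesis applies to the fused layout. Each of its exchanges lifts to one or two exchanges of the original layout, and an empty internal level lifts to an empty internal level.
\end{proof}

\section{Coherence for interchangers}

Throughout this section we fix an interpretation $\rho$ of a computad in a Gray-category $\G$. Our goal is the following result.

\begin{theorem} \label{coherence}
If $\G$ is even, then any two paths with the same endpoints have the same value.
\end{theorem}

We begin with two lemmas which hold in any Gray-category.

\begin{lemma} \label{shuffle}
Let $S_1,\dots,S_n$ be horizontally composable layouts.
\begin{enumerate}
\item All paths of shuffle exchanges between two given shuffles have the same value. In particular, each shuffle $J$ has a canonical isomorphism from $\rho(J)$ to the value of the standard shuffle.

\item If an exchange in some $S_i$ involves two nodes which are consecutive in $J$, then these isomorphisms carry the induced exchange of $J$ to the induced exchange of the standard shuffle.

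\item For $n=2$, the isomorphism from the standard shuffle to the one in which $S_2$ comes first is $\chi_{\rho(S_1),\rho(S_2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shuffle $J$ gives a factorization of $(\rho(S_1),\dots,\rho(S_n))$ in the domain of the pseudofunctor $H$, and $H$ takes the factors to the values of the layers of $J$. The constraints of $H$ give an isomorphism
\[ \rho(J) \cong H(\rho(S_1),\dots,\rho(S_n)) \]
which does not depend on bracketing. An interchanger is the comparison, by these constraints, of two factorizations of the same morphism. Statements (1) and (3) follow. Since $H$ is strict in each variable, (2) is the naturality of the constraints.
\end{proof}

Call a layout $D$ \emph{recurrent} if every positive path from $D$ extends to a positive loop at $D$. Since equivalence classes are finite, every layout has a positive path to a recurrent one. Any layout reached from a recurrent one by a positive path is also recurrent.

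\begin{lemma} \label{reversing}
Suppose that $D$ is recurrent and that every positive loop at $D$ has as value the identity. Then so does every loop in the equivalence class of $D$.
\end{lemma}

\begin{proof}
Record a path as a word in letters $s_i^{\pm 1}$, according to the positions and directions of its exchanges. A subword $s_i^{-1}s_j$ describes two forward exchanges out of one layout. If $i=j$, they coincide and can be cancelled. If $|i-j|>1$, we can replace the subword by $s_js_i^{-1}$. If $|i-j|=1$, the three layers involved are the standard shuffle of a 3-cube, and we can replace the subword by $s_js_is_j^{-1}s_i^{-1}$. These replacements preserve values, by the interchange law in the mapping 2-categories and by Lemma \ref{shuffle}(1).

This procedure is word reversing for the Artin presentation of the braid group. It terminates on every word, in a positive word followed by a negative one \cite{dehornoy}. Hence a loop at $D$ has value $\rho(q)^{-1}\rho(p)$, for positive paths $p$ and $q$ from $D$ to a common layout. Appending a positive path back to $D$ turns both into positive loops, so $\rho(p)=\rho(q)$. Loops at equivalent layouts are conjugate to loops at $D$.
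\end{proof}

The main step is to understand loops at a stack which cannot be divided further.

\begin{lemma} \label{stack}
Let $\G$ be even, and let $T_1,\dots,T_n$ be nonempty recurrent closed layouts at one object. Suppose that
\begin{enumerate}
\item[(a)] no layout equivalent to some $T_i$ has an empty internal level,
\item[(b)] if $T_i$ and $T_j$ are equivalent, then they are equal, and
\item[(c)] every loop at each $T_i$ has as value the identity.
\end{enumerate}
Then every loop in the equivalence class of $T_1\cdots T_n$ has as value the identity.
\end{lemma}

\begin{proof}
By (a) and Lemma \ref{separate}, each $T_i$ has exactly one outer component. An exchange at the first or last position involves two nodes of that component. By recurrence and Lemma \ref{linking}(1), no positive path from $T_i$ uses either position.

Let $S_i$ be the end of a positive path from $T_i$. A node of $S_i$ with empty source and empty right whisker can be moved to the top by forward exchanges. Dually, a node with empty target and empty left whisker can be moved to the bottom. We conclude:
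\begin{itemize}
\item[($*$)] a node of $S_i$ with empty source and empty right whisker is the first node, and one with empty target and empty left whisker is the last node.
\end{itemize}

Choose such layouts $S_1,\dots,S_n$ and a total order $\sigma$ on $\{1,\dots,n\}$. By a $\sigma$-\emph{shuffle} we mean a shuffle of the $S_i$, placed from left to right in the order $\sigma$. We mark the nodes of $S_i$ by $i$ and call $S_i$ a \emph{block}. Let $\mathcal J$ be the set of all marked layouts obtained in this way. An element $J$ of $\mathcal J$ determines its blocks, but it need not determine $\sigma$.

First, we construct for each $J$ in $\mathcal J$ an isomorphism
\[ \theta_J \colon \rho(J) \rightarrow \rho(S_1) \otimes \cdots \otimes \rho(S_n) \]
in the symmetric monoidal category of bubbles. Choose $\sigma$ such that $J$ is a $\sigma$-shuffle. Take the isomorphism of Lemma \ref{shuffle}(1) to the stack of the blocks in the order $\sigma$, and follow it by the symmetry which restores the order $1,\dots,n$.

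We claim that $\theta_J$ is independent of $\sigma$. If neither of two blocks lies wholly above the other, then one of them has a node strictly between the first and last nodes of the other. By (a) the other block has strings at that height, so $J$ determines which of the two is on the left. Thus two choices of $\sigma$ disagree only on pairs of blocks of which one is wholly above the other. Transposing such a pair, when it is adjacent in $\sigma$, does not change $J$. It is therefore enough to compare two orders $\sigma$ and $\sigma'$ which differ by one such transposition. Say that $S_i$ is wholly above $S_j$ and that $i$ immediately precedes $j$ in $\sigma$.

Move $J$ to the standard $\sigma$-shuffle by shuffle exchanges, each of which removes an inversion. None of them exchanges a node of $S_i$ with one of $S_j$, so this path also consists of $\sigma'$-shuffle exchanges. To reach the standard $\sigma'$-shuffle, it remains to move $S_j$ past $S_i$. By Lemma \ref{shuffle}(3), this step has as value the inverse of a braiding. Since the braiding is a symmetry, the two definitions of $\theta_J$ agree.

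Next, we show that every forward exchange out of an element $J$ of $\mathcal J$ is either induced by an exchange within a block, or is a $\sigma$-shuffle exchange for a suitable $\sigma$. Choose any $\sigma$ for $J$. Let the upper node $a$ belong to $S_i$ and the lower node $b$ to $S_j$. If $i=j$, we are in the first case, and if $i$ precedes $j$ in $\sigma$, we are in the second.

Suppose that $j$ precedes $i$. The level between $a$ and $b$ has the form $u\,w_j\,m\,w_i\,v$, where $w_j$ and $w_i$ are levels of $S_j$ and $S_i$. By \eqref{exchange}, the inputs of $b$ are to the right of the outputs of $a$. This forces $m$ to be empty, $b$ to have empty source at the right end of $w_j$, and $a$ to have empty target at the left end of $w_i$. By ($*$), the node $b$ is first in $S_j$ and the node $a$ is last in $S_i$. By (a), each block between $j$ and $i$ in $\sigma$ lies wholly above or wholly below this level. Reorder the interval of $\sigma$ from $j$ to $i$ so that the blocks above the level precede those below it, keeping the order within each group. This does not change $J$, and now $i$ precedes $j$, as required.

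It follows that $\mathcal J$ is closed under forward exchanges. By Lemma \ref{shuffle}, the isomorphisms $\theta$ carry a shuffle exchange to the identity. They carry an exchange within $S_i$ to its value in the $i$th tensor factor.

Let $J_0$ be the stack $T_1\cdots T_n$; we claim that it is recurrent. From any element of $\mathcal J$, forward shuffle exchanges lead to a stack of the blocks. Positive paths within the blocks then return each $S_i$ to $T_i$. Finally, any two adjacent blocks of a stack can be transposed by forward exchanges, so we can restore their order.

By Lemma \ref{reversing}, it remains to consider a positive loop $p$ at $J_0$. Following the marks along $p$, we obtain an element $J_1$ of $\mathcal J$ whose underlying layout is that of $J_0$. Its $n-1$ empty internal levels cut it into $n$ pieces. By (a) each piece is a union of blocks, and hence is a single block. By (b), the block of $J_1$ marked $i$ is equal to $T_i$. Thus the exchanges of $p$ within each block form a loop, and by (c) we get
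\[ \theta_{J_1}\,\rho(p)=\theta_{J_0}=\id. \]
Now $\theta_{J_1}$ is a symmetry of $\rho(T_1) \otimes \cdots \otimes \rho(T_n)$ which only permutes equal factors. It is a composite of conjugates of maps $\id \otimes \beta_{\alpha,\alpha} \otimes \id$, so it is the identity. Hence $\rho(p)=\id$.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem \ref{coherence}]
We show by induction on the number $k$ of nodes that every loop has as value the identity. There is nothing to prove when $k \leq 1$. By Lemma \ref{reversing}, it suffices to treat the positive loops at a recurrent layout $D$.

Suppose that some position $i$ is used by no positive path from $D$. Then a positive loop at $D$ interleaves a loop of the first $i$ layers with a loop of the last $k-i$ layers. Its value is the composite of their values along a 1-cell, and both are identities by induction.

Otherwise, by recurrence, some positive loop at $D$ uses every position. By Lemma \ref{closed} we have $D=l\,D'\,r$ with $D'$ closed. Every path from $D$ is obtained by whiskering a path from $D'$, so we may assume that $D$ is closed. The two nodes involved in an exchange at the first position lie in outer components, and these components are distinct by Lemma \ref{linking}(1). By Lemma \ref{separate}, the layout $D$ is equivalent to a stack $T_1 \cdots T_n$ of nonempty closed layouts with $n \geq 2$.

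Choose such a stack with $n$ as large as possible, so that condition (a) of Lemma \ref{stack} holds. Replace each $T_i$ by an equivalent recurrent layout, making the same choice for equivalent ones, so that (b) holds. Condition (c) is the inductive hypothesis. Lemma \ref{stack} now applies.
\end{proof}

\section{Comparison between tricategories and strict 3-categories}

With coherence in hand, we can divide out the interchangers of an even Gray-category without identifying any parallel 3-cells.

\begin{theorem} \label{strict}
A tricategory is triequivalent to a strict 3-category if and only if it is even.
\end{theorem}

\begin{proof}
A strict 3-category is even, and evenness is invariant under triequivalence. For the converse, by \cite{gps} it suffices to consider an even Gray-category $\G$.

Let $P$ be the computad whose graph consists of all objects and 1-cells of $\G$. For parallel words $u$ and $v$, it has one generator from $u$ to $v$ for each 2-cell between their composites. Let $\rho$ be the tautological interpretation.

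Define a Gray-category $\widetilde{\G}$ as follows. Its objects, 1-cells, and 2-cells are the objects, words, and layouts of $P$. For parallel layouts $D$ and $E$, a 3-cell $D \rightarrow E$ is a 3-cell $\rho(D) \rightarrow \rho(E)$ of $\G$. The compositions of 3-cells and the interchangers are inherited from $\G$. Evaluation $\widetilde{\G} \rightarrow \G$ is bijective on objects, surjective on 1-cells, surjective on 2-cells between any two given words, and bijective on 3-cells between any two given layouts. It is therefore a triequivalence.

By Theorem \ref{coherence}, equivalent layouts $D$ and $D'$ are joined by a canonical invertible 3-cell $\kappa_{D,D'}$, the value of any path between them. These 3-cells are closed under composition and inverses. They are also closed under whiskering by words and by layouts, since these operations take paths to paths. Hence we obtain a congruence on $\widetilde{\G}$ by identifying equivalent layouts, and by identifying each 3-cell $\varphi \colon D \rightarrow E$ with
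\[ \kappa_{E,E'}\,\varphi\,\kappa_{D',D} \colon D' \rightarrow E'. \]
Let $\St(\G)$ be the quotient Gray-category.

By Lemma \ref{shuffle}(3), every interchanger of $\widetilde{\G}$ is canonical. It thus becomes an identity in $\St(\G)$, which is therefore a strict 3-category. The projection $\widetilde{\G} \rightarrow \St(\G)$ is bijective on objects and 1-cells and surjective on 2-cells. Since $\kappa_{D,D}=\id$, it is also bijective on 3-cells between any two given layouts. So it too is a triequivalence.
\end{proof}

The construction also compares the two homotopy theories.

\begin{cor} \label{localization}
The inclusion of strict 3-categories into even Gray-categories induces an equivalence between their simplicial localizations at the triequivalences.
\end{cor}

\begin{proof}
The triequivalences $\G \leftarrow \widetilde{\G} \rightarrow \St(\G)$ are natural with respect to Gray-functors, so $\St$ preserves triequivalences. If $\G$ is strict, then every $\kappa_{D,D'}$ evaluates to an identity. Evaluation then factors through a natural triequivalence $\St(\G) \rightarrow \G$ of strict 3-categories. Hence $\St$ is a homotopy inverse to the inclusion.
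\end{proof}

\begin{example}
Suppose that every bubble in a tricategory is isomorphic to an identity 2-cell. Since the braiding with the unit is trivial, the tricategory is even, and so it can be strictified. For instance, this applies to every monoidal bicategory whose unit is terminal in the bicategorical sense.
\end{example}

\begin{remark}
Neither half of evenness implies the other. Finite sets under disjoint union are symmetric but have nontrivial self-braidings. In the other direction, consider the commutative monoid $\{1,a,b,ab,0\}$ with $a^2=b^2=0$. Make it into a monoidal groupoid by giving $ab$ the automorphism group $\mathbb Z$, with no other nonidentity morphisms. Let $\beta_{a,b}$ be a generator of this group, and let all other braidings be identities. Then all self-braidings are trivial, but the braiding is not a symmetry.
\end{remark}

\section{Comparison between weak and strict free 2-categories}

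We now turn to $(\infty,2)$-categories, with the conventions of Section \ref{models}. Let $P$ be a computad, and let $F$ be the free category on its graph. The \emph{free $(\infty,2)$-category} $W(P)$ is the pushout of enriched categories
\begin{equation} \label{pushout}
\vcenter{\xymatrix{ {\coprod_\alpha V[1](\partial \Delta[1])} \ar[r] \ar[d] & F \ar[d] \\
{\coprod_\alpha V[1](\Delta[1])} \ar[r] & W(P), }}
\end{equation}
where $\alpha$ ranges over the generators. The left-hand map is a cofibration and all objects are cofibrant, so this square is a homotopy pushout. There is a canonical functor $W(P) \rightarrow P^*$.

An $m$-cube $l_0\,\alpha_1\,l_1 \cdots \alpha_m\,l_m$ from $x$ to $y$ is a whiskered diagonal cell $d([m],[1])$, and it gives a map $\Delta[1]^m \rightarrow W(P)(x,y)$. We describe the spaces of 2-cells of $W(P)$ in terms of these maps.

For parallel words $u$ and $v$, a \emph{chain} from $u$ to $v$ is a vertically composable sequence of cubes of positive dimension. An ordered partition of the nodes of a cube refines it to a chain, in which the parts are applied one after another. Let $\Ch(u,v)$ be the category of chains. A morphism $c' \rightarrow c$ is a choice of an ordered partition for each cube of $c$ such that the resulting refinement is $c'$.

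The category of objects over $c$ is the face poset of a product $\Pi_c$ of permutohedra. Hence $|\Ch(u,v)|$ is a CW complex with one cell $\Pi_c$ for each chain $c$. Its vertices are the layouts from $u$ to $v$ and its edges are the exchanges. Its set of components is thus the set of 2-cells from $u$ to $v$ in $P^*$.

\begin{prop} \label{chains}
The simplicial set $\mathfrak C(W(P)(x,y))(u,v)$ has geometric realization $|\Ch(u,v)|$.
\end{prop}

\begin{proof}
The pushout \eqref{pushout} is computed in each simplicial degree separately. In degree $n$, it is the free category on the arrows of $P$ together with pairs $(\alpha,\tau)$, where $1 \leq \tau \leq n$. Here $\tau$ names the surjection $[n] \rightarrow [1]$ which first takes the value 1 at $\tau$.

An $n$-simplex of $W(P)(x,y)$ is therefore a cube together with a function from its nodes to $\{1,\dots,n\}$. It is nondegenerate exactly when this function is surjective, that is, when it defines an ordered partition. In particular, faces of nondegenerate simplices are nondegenerate.

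We use the description of $\mathfrak C$ by Dugger and Spivak \cite[\S 4]{ds}. For a simplicial set $K$, a $q$-simplex of $\mathfrak C(K)(u,v)$ is represented uniquely by a necklace of nondegenerate simplices from $u$ to $v$, together with a flag $T^0 \subseteq \cdots \subseteq T^q$ of sets of its vertices. Here $T^0$ is the set of joints and $T^q$ is the set of all vertices. In our case such data amount to a chain together with $q$ successive refinements, compatibly with faces and degeneracies. They are thus the $q$-simplices of the nerve of $\Ch(u,v)^{op}$.
\end{proof}

\begin{theorem} \label{pasting}
The functor $W(P) \rightarrow P^*$ is an equivalence of $(\infty,2)$-categories if and only if $P^*$ is bubble-free.
\end{theorem}

\begin{proof}
By Proposition \ref{chains}, the functor is an equivalence if and only if every component of every $|\Ch(u,v)|$ is contractible.

Suppose that $P^*$ is bubble-free. By Lemma \ref{closed} there are no nonempty positive loops. Since equivalence classes are finite, each layout $D$ has a finite \emph{height}, the greatest length of a positive path from $D$.

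Define the \emph{initial vertex} of a chain by replacing each of its cubes by the standard shuffle. Let $A(D)$ be the set of positions at which $D$ admits a forward exchange. The chains with initial vertex $D$ correspond bijectively to the subsets of $A(D)$; the subset records which consecutive nodes lie in a common cube. Let $\Pi_D$ be the polytope corresponding to $A(D)$ itself. Its faces which contain the initial vertex are precisely these chains, each occurring once. The initial vertex of any other face is reached from $D$ by a nonempty positive path, and so has smaller height.

Let $X_h$ be the union of the cells whose initial vertex has height at most $h$. Then $X_0$ is discrete. For $h \geq 1$, the complex $X_h$ is obtained from $X_{h-1}$ by attaching one polytope $\Pi_D$ for each layout $D$ of height $h$. It is attached along the union of those faces which do not contain its initial vertex. Since $\Pi_D$ has positive dimension, this union is a deformation retract of $\Pi_D$. Hence the inclusion $X_0 \rightarrow |\Ch(u,v)|$ is a homotopy equivalence, as required.

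For the converse, count the edges of a loop with signs according to their directions. Every 2-cell of $|\Ch(u,v)|$ is a square or a hexagon bounded by two positive paths of equal length. So the count defines a homomorphism from each fundamental group to $\mathbb Z$. If $T$ is a nonempty closed layout, then moving one copy of $T$ past the other gives a nonempty positive loop at the stack $TT$. This loop has nonzero count, so its component is not contractible.
\end{proof}

\begin{example}
Let $P$ have distinct objects $x$ and $y$, arrows $f \colon x \rightarrow y$ and $g \colon y \rightarrow x$, and generators $\eta \colon 1_x \Rightarrow fg$ and $\varepsilon \colon gf \Rightarrow 1_y$. A nonempty closed layout would have to begin with $\eta$ and end with $\varepsilon$, and so would lie at both $x$ and $y$. Thus the theorem applies, even though $P$ has loops and has generators with empty source and empty target.
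\end{example}

\section{Homology of free 2-categories}

We recall the setting of \cite{guetta}. The abelianization $\lambda C$ of a strict $\omega$-category $C$ is the chain complex generated by its cells, with composition sent to addition. \emph{Polygraphic homology} is the left derived functor of $\lambda$. For a free 2-category $P^*$ it is the homology of $\lambda P^*$, which has one basis element for each vertex, arrow, and generator of $P$.

There is a natural comparison map from the homology of the Street nerve to polygraphic homology. For free $C$ it is induced by the chain map to $\lambda C$ which sends a simplex to the class of its top cell. One calls $C$ \emph{homologically coherent} if the comparison map is an isomorphism. Ordinary categories and the 2-globe are homologically coherent \cite{guetta}.

For a category $\mathcal C$ enriched in simplicial sets, let $B\mathcal C$ be the realization of the bisimplicial set whose $n$th row is the nerve of $\mathcal C_n$. The functor $B$ preserves maps which are bijective on objects and are weak homotopy equivalences on mapping objects. For a 2-category, $B\mathcal C$ is naturally weakly equivalent to the Street nerve \cite{bc}.

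The equivalence of (1) and (3) below is Guetta's conjecture.

\begin{theorem} \label{homology}
For a computad $P$, the following are equivalent.
\begin{enumerate}
\item The 2-category $P^*$ is bubble-free.

\item The functor $B$ takes the square of 2-categories obtained from \eqref{pushout} by replacing $W(P)$ with $P^*$ to a homotopy pushout.

\item The 2-category $P^*$ is homologically coherent.
\end{enumerate}
In this case, $BP^*$ is homotopy equivalent to a CW complex with one cell for each vertex, arrow, and generator of $P$.
\end{theorem}

\begin{proof}
The nerve of a free category is weakly equivalent to its generating graph. In each simplicial degree, \eqref{pushout} is a square of free categories in which both vertical maps freely adjoin the same set of arrows. Its nerve is therefore a homotopy pushout, and so $B$ takes \eqref{pushout} to a homotopy pushout. This square exhibits $BW(P)$ as the stated CW complex, up to homotopy. If (1) holds, then $BW(P) \rightarrow BP^*$ is a weak equivalence by Theorem \ref{pasting}, which proves (2) and the last statement.

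Assume (2). The functor $\lambda$ takes the same square to a pushout of chain complexes along an inclusion, and hence to a homotopy pushout. The comparison map is a quasi-isomorphism at the three corners other than $P^*$. By the five lemma it is one at $P^*$, which proves (3).

Finally, suppose that there is a closed layout with $k \geq 1$ nodes. Let $M$ be the free 2-category on one bubble, whose 2-cells are the natural numbers. The layout defines a functor $M \rightarrow P^*$, and counting nodes defines a functor $P^* \rightarrow M$. Their composite is multiplication by $k$. It acts on $H_4(BM)=H_4(K(\mathbb Z,2))=\mathbb Z$ as multiplication by $k^2$, so $H_4(BP^*) \neq 0$. Since $\lambda P^*$ vanishes above degree two, (3) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{berger} C.~Berger, Double loop spaces, braided monoidal categories and algebraic 3-type of space, \emph{Contemp. Math.} 227 (1999).

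\bibitem{br1} J.E.~Bergner and C.~Rezk, Comparison of models for $(\infty,n)$-categories, I, \emph{Geom. Topol.} 17 (2013).

\bibitem{br2} J.E.~Bergner and C.~Rezk, Comparison of models for $(\infty,n)$-categories, II, \emph{J. Topol.} 13 (2020).

\bibitem{bc} M.~Bullejos and A.M.~Cegarra, On the geometry of 2-categories and their classifying spaces, \emph{$K$-Theory} 29 (2003).

\bibitem{campion} T.~Campion, An $(\infty,n)$-categorical pasting theorem, preprint, 2023.

\bibitem{cg} E.~Cheng and N.~Gurski, The periodic table of $n$-categories II: degenerate tricategories, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 52 (2011).

\bibitem{columbus} T.~Columbus, \emph{Pasting in simplicial categories}, Ph.D. thesis, Karlsruhe Institute of Technology, 2017.

\bibitem{dehornoy} P.~Dehornoy, Groups with a complemented presentation, \emph{J. Pure Appl. Algebra} 116 (1997).

\bibitem{dv} A.~Delpeuch and J.~Vicary, Normalization for planar string diagrams and a quadratic equivalence algorithm, \emph{Log. Methods Comput. Sci.} 18 (2022).

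\bibitem{ds} D.~Dugger and D.I.~Spivak, Rigidification of quasi-categories, \emph{Algebr. Geom. Topol.} 11 (2011).

\bibitem{fm} S.~Forest and S.~Mimram, Rewriting in Gray categories with applications to coherence, \emph{Math. Structures Comput. Sci.} 32 (2022).

\bibitem{gps} R.~Gordon, A.J.~Power, and R.~Street, Coherence for tricategories, \emph{Mem. Amer. Math. Soc.} 117 (1995), no. 558.

\bibitem{gs} V.~Guba and M.~Sapir, Diagram groups, \emph{Mem. Amer. Math. Soc.} 130 (1997), no. 620.

\bibitem{guetta} L.~Guetta, \emph{Homology of strict $\omega$-categories}, Ph.D. thesis, Universit\'e de Paris, 2021.

\bibitem{gurski} N.~Gurski, \emph{Coherence in Three-Dimensional Category Theory}, Cambridge Tracts in Mathematics 201, Cambridge University Press, 2013.

\bibitem{horr} P.~Hackney, V.~Ozornova, E.~Riehl, and M.~Rovelli, An $(\infty,2)$-categorical pasting theorem, \emph{Trans. Amer. Math. Soc.} 376 (2023).

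\bibitem{jt} A.~Joyal and M.~Tierney, Quasi-categories vs Segal spaces, \emph{Contemp. Math.} 431 (2007).

\bibitem{kim} Y.~Kim, A note on strict commutativity of a monoidal product, \emph{Pure Appl. Math. J.} 5 (2016).

\bibitem{htt} J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{simpson} C.~Simpson, Homotopy types of strict 3-groupoids, preprint, 1998.

\bibitem{ziem} K.~Ziemia\'nski, Spaces of directed paths on pre-cubical sets II, \emph{J. Appl. Comput. Topol.} 4 (2020).

\end{thebibliography}

\end{document}
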